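\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Flat spinorial connections with a flux of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C27; Secondary 53C35, 83E50}
\keywords{Killing spinor equation, Cartan--Schouten theorem, maximal supersymmetry, Hamming codes}

\begin{abstract}
Let $F$ be a $k$-form on a Riemannian spin manifold $(M^n,g)$, $2\le k\le n-2$.
We determine when the spinorial connection
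$\nabla^g_X+p\,(X\hk F)+q\,(X\wedge F)$ is flat. This extends the theorem of
Cartan and Schouten from $3$-forms to all these degrees and all values of $p,q$.
For $p^2\neq q^2$ the form is parallel and $M$ is locally one of a short list of
symmetric spaces, with three exceptions. These are the Cartan--Schouten spaces,
a family in dimension $5$, and an infinite series on the round spheres of
dimension $2^r-1$. The series continues the parallelism of $S^7$ and is governed
by perfect codes in the spin module. For $p^2=q^2$ we obtain an explicit
conformally flat normal form.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\noindent
In 1926 \'E.~Cartan and J.~A.~Schouten determined the Riemannian manifolds that
carry a flat metric connection with totally skew-symmetric torsion $T$. The
complete, simply connected, irreducible ones with $T\neq0$ are the compact simple
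Lie groups and the sphere $S^7$ (see \cite{CS26,Wol72,AF10}). In spinorial terms,
their theorem decides when $\nabla^g_X+\frac14\,(X\hk T)$ is flat.

Supergravity leads to connections built from forms of other degrees. For a real
$k$-form $F$, the \emph{flux}, and two constants $p,q$ one considers
\begin{equation}\label{eq:conn}
\nabla_X\Psi=\nabla^g_X\Psi+p\,(X\hk F)\cdot\Psi+q\,(X\wedge F)\cdot\Psi .
\end{equation}
Flatness of $\nabla$ means that the Killing spinor equation $\nabla\Psi=0$ has
the largest possible number of local solutions. Such maximally supersymmetric
backgrounds have been classified for individual Lorentzian theories, each of which
fixes the dimension, the degree and the ratio $p:q$. Examples are the theories in
dimensions $10$ and $11$ \cite{FP03} and in dimension $5$ \cite{GGHPR03}. In
Riemannian signature, parallel spinors of \eqref{eq:conn} were studied for $k=4$ in
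\cite{AF03}, and the holonomy for $q=0$ in \cite{AF04}. To our knowledge the
Cartan--Schouten problem for \eqref{eq:conn} has remained open.

We solve this problem for $2\le k\le n-2$, that is, whenever neither $F$ nor
$\ast F$ is a function or a $1$-form. The main result is Theorem~\ref{thm:main}.
It shows in particular that $S^7$ is the first member of an infinite series. The
sphere $S^{2k+1}$ carries a flat connection \eqref{eq:conn} with non-parallel flux
and $(k+1)\,q^2=(k-3)\,p^2$ for $k=3,7,15,31,\ldots$

Section~\ref{sec:2} sets up the curvature equation, and Section~\ref{sec:3}
describes the geometries that solve it. The algebraic tools are collected in
Section~\ref{sec:4}. Sections~\ref{sec:5} and~\ref{sec:6} treat the cases
$p^2\neq q^2$ and $p^2=q^2$. Section~\ref{sec:7} summarizes the outcome.

\section{Setup}\label{sec:2}\noindent
Throughout, $(M^n,g)$ is a connected Riemannian spin manifold, $F\not\equiv0$ is a
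real $k$-form with $2\le k\le n-2$, and $(p,q)\in\C^2\setminus\{0\}$. We call
$(M,g,F)$ a \emph{solution} if \eqref{eq:conn} is flat on the complex spinor bundle.

We identify vectors with covectors and forms with elements of the Clifford
algebra. For a $j$-form $\omega$,
\[
X\omega=X\wedge\omega-X\hk\omega,\qquad
\omega X=(-1)^j\,(X\wedge\omega+X\hk\omega).
\]
The operator $X\hk$ is an odd derivation of the Clifford algebra. We write
$\omega_j$ for the part of degree $j$ of an element $\omega$, and $e_I$ for the
monomials in an orthonormal frame $(e_1,\ldots,e_n)$.

If $n$ is odd, the volume form acts on spinors as a scalar. Replacing $F$ by
$\ast F$ then interchanges $p$ and $q$, up to signs and a common non-zero factor.
Hence we may and do assume that \emph{$k$ is odd whenever $n$ is odd}. The spin
representation is faithful on the Clifford algebra for even $n$, and on its even
part for odd $n$. Flatness is therefore an identity between forms. Put
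\[
F_X:=\nabla^g_XF,\qquad G(X):=FXF,\qquad s_j:=(F^2)_j ,
\]
and let $R(X,Y)\in\Lambda^2$ be the spinorial curvature of $\nabla^g$. Expressing
$X\hk F$ and $X\wedge F$ by $XF$ and $FX$ gives
\[
[X\hk F,Y\wedge F]+[X\wedge F,Y\hk F]=X\hk G(Y)-Y\hk G(X)=:N(X,Y).
\]
Thus $\nabla$ is flat if and only if
\begin{equation}\label{eq:flat}
R+p\,D^-+q\,D^++pq\,N+Q=0,
\end{equation}
where
\begin{gather*}
D^-(X,Y):=Y\hk F_X-X\hk F_Y,\qquad D^+(X,Y):=Y\wedge F_X-X\wedge F_Y,\\
Q(X,Y):=p^2\,[X\hk F,Y\hk F]+q^2\,[X\wedge F,Y\wedge F].
\end{gather*}
The forms $D^\pm$ have degree $k\pm1$. The reversal anti-automorphism acts on
$\Lambda^j$ by $(-1)^{j(j-1)/2}$. It fixes $F^2$ and $G(X)$, and it changes the
sign of $Q$. Consequently, \emph{modulo $4$, the degrees occurring in $F^2$ and $N$
are $0$, those in $G$ are $1$, and those in $Q$ are $2$.}

\section{Model geometries}\label{sec:3}\noindent
Put $\eps:=(-1)^{k(k-1)/2}$. We shall see that the sectional curvature of any
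solution is
\begin{equation}\label{eq:K}
K(P)=4\,\eps\,\bigl(q^2\,|P\wedge F|^2-p^2\,|P\hk F|^2\bigr),
\end{equation}
where the plane $P$ is regarded as a unit $2$-vector.

\subsection{Symmetric spaces}
There are two types with parallel flux.
\begin{itemize}
\item[(A)] $M=N_1^k\times N_2^{n-k}$ and $F=f\,\vol_{N_1}$ for a constant $f$. The
factors have constant curvature $-4\eps p^2f^2$ and $4\eps q^2f^2$.
\item[(B)] $pq=0$, and $H$ has odd degree $l$, where $H:=F$ if $q=0$ and
$H:=\ast F$ if $p=0$. The manifold is a product of a flat space and factors $N_i$,
and $H=\sum H_i$. Either $N_i$ is an $l$-dimensional space form and $H_i$ is a
multiple of its volume form, or $l=3$, $N_i$ is a compact simple Lie group or its
non-compact dual, and $H_i$ is a multiple of the Cartan $3$-form. The multiples are
constants such that \eqref{eq:K} holds.
\end{itemize}

\subsection{Cartan--Schouten spaces}
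The classical case reads as follows.
\begin{itemize}
\item[(C)] $k=3$, $q=0$, $p$ is real, and $4pF$ is the torsion of a flat metric
connection on $TM$.
\end{itemize}

\subsection{A family in dimension $5$}
The following manifolds are naturally reductive (cf.~\cite{KV85}).
\begin{itemize}
\item[(D)] $n=5$, $k=3$, $p$ is real and $q=\pm2p$. For constants $f_1,f_2\neq0$
take two surfaces with area forms $e_{12},e_{34}$ and curvatures
$K_1=-K_2=16p^2(f_1^2-f_2^2)$. Then $M$ is the $\R$-bundle over their product with
unit connection form $e_5$, where
\[
de_5=-4p\,(f_1e_{12}+f_2e_{34}),\qquad F=(f_1e_{12}+f_2e_{34})\wedge e_5 .
\]
\end{itemize}

\subsection{Spheres and perfect subspaces}
Let $n=2k+1$ with $k\equiv3\bmod4$, and let $\Delta$ be the real spin module. It has
dimension $2^k$, its endomorphism algebra is the even Clifford algebra, and $\vol$
acts as $\pm1$. We call a subspace $E\subset\Delta$ \emph{perfect} if
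\[
\Delta=E\oplus e_1E\oplus\ldots\oplus e_nE
\]
is an orthogonal direct sum. Equivalently, $(n+1)\dim E=2^k$ and
$\omega E\perp E$ for all $\omega\in\Lambda^1\oplus\Lambda^2$. We denote the
orthogonal projection onto $E$ by $\Pi$.

\begin{lem}\label{lem:perfect}
A subspace $E$ is perfect if and only if $1-(n+1)\,\Pi$ is the action of a
$k$-form. Perfect subspaces exist if and only if $n+1$ is a power of $2$.
\end{lem}
\begin{proof}
Orthogonal projections add up to the identity exactly when their images decompose
$\Delta$ orthogonally. Regarding $\Pi$ as an even form, we have
\[
\Pi+\sum_i e_i\,\Pi\,e_i^{-1}=\sum_j(n+1-2j)\,\Pi_j .
\]
This equals $1$ if and only if $1-(n+1)\Pi\in\Lambda^{k+1}=\vol\cdot\Lambda^k$.

If $E$ is perfect, then $n+1$ divides $2^k$. Conversely, let $n+1=2^r$, $r\ge3$, and
label the basis by the non-zero vectors $v\in\mathbb F_2^r$. For $a=1,\ldots,r$
let $\gamma_a$ be the product of the $e_v$ with $v_a=1$. Each $\gamma_a$ has
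$2^{r-1}$ factors, and any two share $2^{r-2}$ of them. So they are commuting
symmetric involutions. The vector $e_v$ anticommutes with $\gamma_a$ if $v_a=1$ and
commutes with it otherwise. If $E$ is one joint eigenspace, the $e_vE$ are
therefore all the others.
\end{proof}
The subspaces constructed in this proof are known in quantum information as the
Majorana fermion codes attached to Hamming codes (see \cite{BTL10,Has17}).

Let $\mu$ be real. The connection $\nabla^{\mu}_X:=\nabla^g_X+\mu X$ is flat if and
only if $M$ has constant curvature $4\mu^2$. Its connection form takes values in
the Lie algebra $\Lambda^1\oplus\Lambda^2\cong\mathfrak{spin}(n+1)$. Hence its
parallel transport maps perfect subspaces to perfect subspaces, and
Lemma~\ref{lem:perfect} allows the following definition.
\begin{itemize}
\item[(E)] $n=2k+1=2^r-1$ with $r\ge4$, $p$ is real and $(k+1)\,q^2=(k-3)\,p^2$.
The manifold has constant curvature $4p^2f^2$ for a constant $f\neq0$, and $F$ is
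the $k$-form that acts on spinors as $f\,(1-(n+1)\,\Pi)$. Here $\Pi$ projects onto
a $\nabla^{pf}$-parallel bundle of perfect subspaces.
\end{itemize}
\begin{exa}
For the subspace constructed above, $F$ is, at one point, $f$ times a signed sum of
$2^r-1$ monomials, one for each hyperplane of $\mathbb F_2^r$. The value $r=3$ would
give the $\mathrm G_2$-form on $S^7$ and $q=0$, which belongs to (C). The value
$r=4$ gives a $7$-form on $S^{15}$ and $p^2=2q^2$.
\end{exa}

\section{Techniques}\label{sec:4}\noindent
We separate \eqref{eq:flat} according to degree and then take traces. Contractions
of the curvature of \eqref{eq:conn} were used in \cite{Puh08} to obtain necessary
conditions for parallel spinors when $k=4$. Showing that flatness forces the flux to
be decomposable is also the central step of \cite{FP03}.

\subsection{The derivative terms}
\begin{lem}\label{lem:lin}
Let $U$ and $W$ be linear maps on $\R^n$ with values in the complex forms of
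degrees $j$ and $j+2$.
\begin{enumerate}
\item If $j\ge2$ and $X\hk U(Y)=Y\hk U(X)$, then $U=0$. The same holds if $j\le n-2$
and $X\wedge U(Y)=Y\wedge U(X)$.
\item If $j\le n-2$ and $Y\wedge U(X)-X\wedge U(Y)=Y\hk W(X)-X\hk W(Y)$, then
$U(X)=X\hk\sigma$ and $W(X)=X\wedge\sigma$ for a $(j+1)$-form $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
A tensor that is symmetric in its first two arguments and skew in the second and
third vanishes. This gives the first claim of (1), and the Hodge star gives the other.

For (2) put $u=\sum e_i\wedge U(e_i)$ and $w=\sum e_i\wedge W(e_i)$. Set $X=e_i$,
wedge with $e_i$ and sum. The result is $(j+1)\,W(Y)=Y\wedge u-Y\hk w$. The same
operation in $Y$ gives $(j+1)\,w=-(j+3)\,w$, so $w=0$. Thus $W(Y)=Y\wedge\sigma$ with
$\sigma=u/(j+1)$. Now (1) applies to $U(X)-X\hk\sigma$.
\end{proof}

\subsection{The quadratic terms}
For $P=e_1\wedge e_2$ write
\[
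F=a+e_1b+e_2c+e_1e_2\,d ,
\]
where $a,b,c,d$ are forms on $P^\perp$. Then
\[
e_1\hk F=b+e_2d,\quad e_2\hk F=c-e_1d,\quad
e_1\wedge F=e_1a+e_1e_2c,\quad e_2\wedge F=e_2a-e_1e_2b .
\]
Modulo terms that contain exactly one of $e_1,e_2$, we obtain
\begin{equation}\label{eq:Q}
Q(e_1,e_2)\equiv(p^2-q^2)\,[b,c]+2\,(-1)^k\,e_1e_2\,(p^2d^2+q^2a^2).
\end{equation}
The monomial $e_1e_2$ has coefficient $-K(P)/2$ in $R(e_1,e_2)$. It does not occur in
$D^\pm(e_1,e_2)$ or $N(e_1,e_2)$. Since $e_I^2=(-1)^{|I|(|I|+1)/2}$, equations
\eqref{eq:flat} and \eqref{eq:Q} imply \eqref{eq:K}.

For a $2$-form $S$ with values in forms we define two traces,
\[
\mathsf w(S):=\sum_{i,l}e_i\wedge e_l\wedge S(e_i,e_l),\qquad
\mathsf c(S):=\sum_{i,l}e_l\hk e_i\hk S(e_i,e_l).
\]
Clearly $\mathsf w(D^+)=0$ and $\mathsf c(D^-)=0$. The Bianchi identity gives
$\mathsf w(R)=0$, and $\mathsf c(R)$ is a scalar.

\begin{lem}\label{lem:tr}
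For $j\equiv 0\bmod 4$ put $m=k-j/2$ and $m'=n-k-j/2$. Then $s_j=0$ unless
$m,m'\ge0$, and
\begin{enumerate}
\item $\mathsf w(Q)_j=\frac12\,(-1)^{k+1}j^2\,(p^2-q^2)\,s_j$,
\item $\mathsf c(Q)_j=2\,(-1)^k\bigl(m'(m'-1)\,q^2-m(m-1)\,p^2\bigr)\,s_j$.
\item If $k$ is odd and $B$ is homogeneous of even degree, then the parts of degree
$k$ of $\sum e_i\wedge[e_i\hk F,B]$ and $\sum e_i\hk[e_i\wedge F,B]$ are multiples of
$[F,B]_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F=\sum f_Ie_I$. Then $s_j$ is the sum of the products $f_If_J\,e_Ie_J$ with
$|I\setminus J|=j/2$. For such a pair, $m$ indices lie in both sets and $m'$ in
neither. Apply \eqref{eq:Q} to each ordered pair $(e_i,e_l)$, $i\neq l$. In
\[
(-1)^{k+1}e_ie_l\,[b,c]=(e_ib)(e_lc)+(e_lc)(e_ib)
\]
the product $e_Ie_J$ occurs when one of $i,l$ lies in $I\setminus J$ and the other in
$J\setminus I$. This happens for $j^2/2$ ordered pairs. Likewise the product occurs
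$m(m-1)$ times in $-d^2=(e_ie_ld)^2$, and $m'(m'-1)$ times in $a^2$. This proves (1)
and (2).

For (3) replace $F$ and $B$ by monomials $e_I$ and $e_J$. The two sums become
$|I\setminus J|\,[e_I,e_J]$ and $(n-|I\cup J|)\,[e_I,e_J]$. Both factors are
determined by the degree of $e_Ie_J$.
\end{proof}

We shall use two further facts. First, $X\wedge F=\pm\vol\,(X\hk\ast F)$, so that
\begin{equation}\label{eq:dual}
[X\wedge F,Y\wedge F]=\pm[X\hk\ast F,Y\hk\ast F],\qquad F^2=\pm(\ast F)^2 .
\end{equation}
Second, for any homogeneous form $H$, the coefficient of $Z\wedge V$ in
$[X\hk H,Y\hk H]$ is a constant multiple of
\[
\langle Z\hk X\hk H,V\hk Y\hk H\rangle-\langle V\hk X\hk H,Z\hk Y\hk H\rangle .
\]
Hence $Q_2$ is a symmetric endomorphism of $\Lambda^2$. Recall that a symmetric
endomorphism $S$ of $\Lambda^2$ with $\mathsf w(S)=0$ is an algebraic curvature
tensor, and so is determined by its sectional curvatures.

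\subsection{Decomposable forms}
\begin{lem}\label{lem:dec}
If $F^2$ is a scalar and $FXF$ is a vector for every $X$, then $F$ is decomposable.
\end{lem}
\begin{proof}
Let $F\neq0$. Then $F^2=\pm|F|^2\neq0$, and $X\mapsto FXF^{-1}$ is an orthogonal
involution. Choose an orthonormal eigenbasis. Each $e_i$ commutes or anticommutes
with $F$. Whether $e_i$ commutes with a monomial $e_I$ of degree $k$ decides whether
$i\in I$. So only one monomial occurs in $F$.
\end{proof}
The next statement was conjectured in \cite{FP04} and proved in \cite{Nag13,Pap08}.
\begin{thm}\label{thm:nagy}
Let $H$ be an $l$-form on a Euclidean space, $l\ge4$. Suppose that for every
$\Xi\in\Lambda^{l-2}$ the element $\Xi\hk H\in\mathfrak{so}(n)$ annihilates $H$. Then
$H$ is a sum of decomposable forms supported on pairwise orthogonal subspaces.
\end{thm}

\section{The case $p^2\neq q^2$}\label{sec:5}\noindent
In this section $p^2\neq q^2$. We state the main result.

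\begin{thm}\label{thm:main}
Let $F\not\equiv0$ be a real $k$-form on a connected Riemannian spin manifold
$(M^n,g)$, where $2\le k\le n-2$ and $k$ is odd if $n$ is odd. Let $p,q\in\C$ satisfy
$p^2\neq q^2$. The connection
\[
\nabla_X\Psi=\nabla^g_X\Psi+p\,(X\hk F)\cdot\Psi+q\,(X\wedge F)\cdot\Psi
\]
is flat if and only if $(M,g,F)$ is locally of one of the types
$\mathrm{(A)}$--$\mathrm{(E)}$.
\end{thm}\noindent
Type (C) is a solution by definition. The rest of the theorem is the content of
Propositions \ref{prop:par}--\ref{prop:sph}.

\subsection{Parallel flux}
\begin{prop}\label{prop:par}
The solutions with $\nabla^gF=0$ are locally exactly the spaces $\mathrm{(A)}$ and
$\mathrm{(B)}$.
\end{prop}
\begin{proof}
Equation \eqref{eq:flat} splits into $pq\,N=0$ and $R+Q=0$. Applying $\mathsf w$ and
Lemma~\ref{lem:tr}\,(1), we see that $F^2$ is a scalar.

Let $pq\neq0$. By Lemma~\ref{lem:lin}\,(1), $G$ takes values in the vectors, so $F$ is
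decomposable by Lemma~\ref{lem:dec}. A parallel decomposable form splits $M$ locally.
Formula \eqref{eq:K} gives the curvatures in (A).

Let $pq=0$, and define $H$ and $l$ as in (B), with $l$ of either parity. By
\eqref{eq:K}, $K(P)=\kappa\,|P\hk H|^2$ for a real constant $\kappa\neq0$. Put
$\omega_J=e_J\hk H$ for $|J|=l-2$. Up to sign, $\sum\omega_J\wedge\omega_J$ is
$(H^2)_4$, which vanishes by \eqref{eq:dual}. Thus
$\kappa\sum\omega_J\otimes\omega_J$ is an algebraic curvature tensor with the same
sectional curvatures as $g$. It is therefore the curvature operator of $g$, and $M$
is locally symmetric. The image of this operator is spanned by the $\omega_J$, and it
annihilates the parallel form $H$.

If $l=2$, then $H\wedge H=0$ and $H$ is decomposable. If $l=3$, the relation
$\sum\omega_J\wedge\omega_J=0$ is the Jacobi identity. Then $H$ is the Cartan form of
a compact Lie algebra, which splits orthogonally into its center and simple ideals.
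If $l\ge4$, Theorem~\ref{thm:nagy} writes $H$ as an orthogonal sum of decomposable
forms. For even $l\geq4$ there is only one summand. Indeed, for $X,Y$ belonging to
different summands, $Q(X,Y)$ would be a non-zero form of degree $2l-2>2$. In each case
the curvature tensor and $F$ agree at one point with those of a space (A) or (B).
Since both are parallel, the spaces agree locally.

Conversely, take a frame adapted to a space (A). Then $G(e_i)=\pm f^2e_i$, so $N=0$.
The form $Q(e_i,e_l)$ vanishes if $e_i$ and $e_l$ belong to different factors, and is a
multiple of $e_ie_l$ otherwise. Hence $R+Q=0$ by \eqref{eq:Q}. In case (B) the even
forms $X\hk H_i$ of different factors commute. By \eqref{eq:dual}, $Q$ then takes
values in $\Lambda^2$. Since $H^2$ is a scalar, $\mathsf w(Q)=0$. So $R+Q$ is an
algebraic curvature tensor, and it vanishes by \eqref{eq:K} and \eqref{eq:Q}.
\end{proof}

\subsection{The degrees $k\not\equiv3\bmod4$}
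\begin{prop}\label{prop:not3}
If $k\not\equiv3\bmod4$, the flux of every solution is parallel.
\end{prop}
\begin{proof}
For even $k$ the odd part of \eqref{eq:flat} gives $p\,D^-=q\,D^+=0$, and
Lemma~\ref{lem:lin}\,(1) applies.

Let $k\equiv1\bmod4$, so that $k\ge5$. Now \eqref{eq:flat} splits into
\[
p\,(D^-+qN)=0,\qquad R+q\,D^++Q=0 .
\]
Applying $\mathsf w$ to the second equation shows that $F^2$ is a scalar function.
Then $F_XF+FF_X$ is a scalar too, and $FF_XF$ is a $k$-form. The scalar part of a
product is cyclically invariant, so
\begin{equation}\label{eq:orth}
\langle F_X,G(Y)\rangle=\pm(FF_XF\,Y)_0=0 .
\end{equation}
If $p\neq0$, the first equation and Lemma~\ref{lem:lin}\,(1) give $F_X=q\,G(X)_k$.
Hence $F_X=0$ by \eqref{eq:orth}.

If $p=0$, take the part of degree $k+1$ of the second equation. Set $X=e_i$, contract
with $e_i$ and sum. With $\tau:=\sum e_i\hk F_{e_i}$, Lemma~\ref{lem:tr}\,(3) shows that
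\[
(n-k-1)\,F_Y+Y\wedge\tau
\]
is a multiple of $[F,Y\wedge F]_k=(FYF-F^2Y)_k=G(Y)_k$. Take the inner product with
$F_Y$ and sum over $Y=e_l$. By \eqref{eq:orth} we get
$(n-k-1)\,|\nabla^gF|^2+|\tau|^2=0$.
\end{proof}

\subsection{The degrees $k\equiv3\bmod4$}
Here \eqref{eq:flat} splits into
\begin{equation}\label{eq:split}
q\,(D^++pN)=0,\qquad R+p\,D^-+Q=0 .
\end{equation}
\begin{prop}\label{prop:pq0}
If $k\equiv3\bmod4$ and $pq=0$, every solution has parallel flux or is of type
$\mathrm{(C)}$.
\end{prop}
\begin{proof}
If $p=0$, then $D^+=0$ and $F$ is parallel. So let $q=0$.

Suppose $k\ge7$. Apply $\mathsf c$ and Lemma~\ref{lem:tr}\,(2) with $j=k+1$. Since
$m=(k-1)/2\ge3$, we get $s_{k+1}=0$. In the part of degree $k-1$ of
\eqref{eq:split} set $X=e_i$, wedge with $e_i$ and sum. By Lemma~\ref{lem:tr}\,(3),
\[
(k-1)\,F_Y+Y\hk dF
\]
is a multiple of $[F,Y\hk F]_k=-Y\hk s_{k+1}=0$. Pairing with $F_Y$ and summing gives
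$(k-1)\,|\nabla^gF|^2+|dF|^2=0$.

Suppose $k=3$. For real $p$ we are in case (C). Otherwise \eqref{eq:K} shows that
$p^2$ is real, so $p$ is purely imaginary. The imaginary part of \eqref{eq:split}
then gives $D^-=0$, and $F$ is parallel.
\end{proof}

\begin{prop}\label{prop:num}
Let $k\equiv3\bmod4$ and $pq\neq0$. If a solution has non-parallel flux, then $p$ is
real and one of the following holds:
\begin{enumerate}
\item $n=5$, $k=3$ and $q^2=4p^2$.
\item $n=2k+1$, $k\ge7$ and $(k+1)\,q^2=(k-3)\,p^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:lin} to $D^++pN=0$, part (2) in degree $k+1$ and part (1) in the
other positive degrees. We find a real $(k+1)$-form $\sigma$ with
\begin{equation}\label{eq:sigma}
FXF=L(X)+X\wedge\sigma,\qquad F_X=p\,(X\hk\sigma).
\end{equation}
Here $L=G_1$ is symmetric, because $\langle L(X),Y\rangle=-(FXFY)_0$. Since $k$ is
odd, $\sum e_iFe_i=(n-2k)\,F$. The first equation thus yields
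\begin{equation}\label{eq:square}
(n-2k)\,F^2=-\operatorname{tr}L-(n-k-1)\,\sigma .
\end{equation}
Work at a point where $\nabla^gF\neq0$. There $\sigma\neq0$, so $p$ is real, $n\neq2k$
and $s_{k+1}\neq0$. For $j=k+1$ the numbers of Lemma~\ref{lem:tr} satisfy
\[
k=2m+1,\qquad m'\ge0,\qquad m'-m=n-2k,\qquad m+m'=n-k-1 .
\]
We have $D^-(X,Y)=2p\,(Y\hk X\hk\sigma)$, and so
$\mathsf w(D^-)=2p\,k(k+1)\,\sigma$. Apply $\mathsf w$ and $\mathsf c$ to the second
equation of \eqref{eq:split}, and eliminate $\sigma$ by \eqref{eq:square}. This gives
\begin{align}
4k\,(m'-m)\,p^2&=(k+1)(m+m')(p^2-q^2),\label{eq:n1}\\
m(m-1)\,p^2&=m'(m'-1)\,q^2.\label{eq:n2}
\end{align}
If $m=1$, then \eqref{eq:n2} and $m'\neq m$ force $m'=0$. With \eqref{eq:n1} we obtain
(1). If $m\ge3$, then $m'\ge2$ and $p^2:q^2=m'(m'-1):m(m-1)$. Inserting this into
\eqref{eq:n1} and dividing by $m'-m$ gives
\[
2\,(2m+1)\,m'(m'-1)=(m+1)(m+m')(m+m'-1).
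\]
This equation factors as $(m'-m-1)\bigl((3m+1)\,m'+m(m-1)\bigr)=0$. Hence $m'=m+1$,
which is (2).
\end{proof}

\subsection{Dimension $5$}
\begin{prop}\label{prop:five}
In case $(1)$ of Proposition~\ref{prop:num}, the solutions with non-parallel flux are
locally exactly the spaces $\mathrm{(D)}$.
\end{prop}
\begin{proof}
Every linear map $\R^5\to\Lambda^5$ has the form $X\wedge\sigma$. By
\eqref{eq:square}, every $3$-form on $\R^5$ therefore satisfies
$G(X)_5=X\wedge s_4$. The first equation of \eqref{eq:split} is then equivalent to
\[
F_X=p\,(X\hk s_4)=p\,[X\hk F,F].
\]
This says that $F$ is parallel for the metric connection $\nabla^c$ with torsion
$T=-4pF$.

On a space (D) we have $T=e_5\wedge de_5$. The connection with this torsion preserves
both quasi-Sasakian structures $(e_5,e_{12}\pm e_{34})$, see \cite[\S8]{FI02}. So
$\nabla^cF=0$. Moreover $s_4=\pm2f_1f_2\,e_{1234}\neq0$, so that $\nabla^gF\neq0$.
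O'Neill's formulas give, for $P=\sum_{i<l}P_{il}\,e_{il}$,
\begin{align*}
K(P)&=K_1P_{12}^2+K_2P_{34}^2-de_5(P)^2+\tfrac14\,|P\hk T|^2\\
&=4p^2\,|P\hk F|^2-16p^2\,(f_2P_{12}+f_1P_{34})^2 ,
\end{align*}
which is \eqref{eq:K}. The tensor $R+pD^-+Q$ is a symmetric endomorphism of
$\Lambda^2$. Its trace $\mathsf w$ vanishes, because $q^2=4p^2$ is \eqref{eq:n1}. Its
sectional curvatures vanish by \eqref{eq:K} and \eqref{eq:Q}. Hence it is zero, and
(D) is a solution.

Conversely, on any solution \eqref{eq:split} expresses $R$ algebraically through $F$.
The torsion and curvature of $\nabla^c$ are thus parallel and determined by the value
of $F$ at one point. They determine the geometry locally
\cite[Ch.~VI, Thm.~7.4]{KN63}. In a suitable frame that value is
$(f_1e_{12}+f_2e_{34})\wedge e_5$, and $f_1f_2\neq0$ since $\nabla^gF\neq0$. So the
solution is locally the corresponding space (D).
\end{proof}

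\subsection{Dimension $2k+1$}
\begin{prop}\label{prop:sph}
In case $(2)$ of Proposition~\ref{prop:num}, the solutions with non-parallel flux are
locally exactly the spaces $\mathrm{(E)}$.
\end{prop}
\begin{proof}
Consider a solution with non-parallel flux. By \eqref{eq:square},
$F^2=|F|^2+s$ with $s:=s_{k+1}=-k\sigma$. So \eqref{eq:sigma} becomes
\begin{gather}
FXF+\tfrac1{2k}\,(XF^2+F^2X)=L'(X),\label{eq:conic}\\
F_X=-\tfrac pk\,[X\hk F,F]=\tfrac p{2k}\,[X,F^2],\label{eq:lax}
\end{gather}
where $L'=L+|F|^2/k$. By \eqref{eq:lax}, the symmetric operator $F$ on $\Delta$ has
constant eigenvalues. In particular $|s|$ is a non-zero constant.

\subsubsection*{Step 1: $L'$ is a multiple of the identity}
Differentiate \eqref{eq:conic} in the direction $X$, at a point where
$\nabla^gX=0$. Since $X\hk F$ commutes with $X$, equation \eqref{eq:lax} gives
\[
-\tfrac pk\,[X\hk F,L'(X)]=(\nabla^g_XL')(X).
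\]
The left side has degree $k-2\ge5$, and the right side has degree $1$. Hence
$L'(X)\hk X\hk F=0$ for all $X$. Taking for $X$ a sum of two eigenvectors, we see that
$F=\sum F^\alpha$, where $F^\alpha$ is a form on the eigenspace $V_\alpha$ of $L'$.
The $F^\alpha$ anticommute, so $s=\sum s^\alpha$ with
$s^\alpha=(F^\alpha F^\alpha)_{k+1}$.

Let $0\neq X\in V_\beta$ with $\beta\neq\alpha$. The component of $FXF$ in
$X\wedge\Lambda^{k+1}V_\alpha$ is $-X\wedge s^\alpha$. By \eqref{eq:sigma} it also
equals $-X\wedge s^\alpha/k$. So $s^\alpha=0$. If $L'$ had more than one eigenspace,
$s$ would vanish. Thus $L'=\ell\cdot\mathrm{Id}$.

\subsubsection*{Step 2: $F$ has two eigenvalues}
Let $E_\lambda\subset\Delta$ denote the eigenspaces of $F$. By \eqref{eq:conic},
vectors map $E_\lambda$ into the sum of those $E_{\lambda'}$ for which
\[
\lambda'^2+2k\,\lambda\lambda'+\lambda^2=2k\,\ell .
\]
The two roots $\lambda'$ add up to $-2k\lambda$. Choose an eigenvalue $\lambda$ of
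maximal modulus. Then exactly one root is an eigenvalue. Call it $f$. For
$\Psi\in E_\lambda$ we get
\[
\lambda\Psi=F\Psi=\sum_i e_iFe_i\Psi=-nf\,\Psi ,
\]
so $\lambda=-nf$. The two roots belonging to $f$ are $\lambda$ and
$-2kf-\lambda=f$. Hence $E_\lambda\oplus E_f$ is a Clifford submodule, and so equals
$\Delta$. With $\Pi$ the projection onto $E_\lambda$,
\begin{equation}\label{eq:Pi}
F=f\,(1-(n+1)\,\Pi),\qquad F^2=f^2\,(1+(n^2-1)\,\Pi).
\end{equation}
By Lemma~\ref{lem:perfect}, $E_\lambda$ is perfect and $n+1=2^r$ with $r\ge4$. Put
$\mu=pf$. Then \eqref{eq:lax} reads $\nabla^g_X\Pi=-\mu\,[X,\Pi]$, which means that
$E_\lambda$ is $\nabla^\mu$-parallel.

\subsubsection*{Step 3: the curvature}
Now assume only that $F$ is given by \eqref{eq:Pi} for a $\nabla^\mu$-parallel bundle
of perfect subspaces, where $\mu=pf\neq0$. Then $\Pi X\Pi=0$, and $F$ is not parallel
because $[X,\Pi]\neq0$ for $X\neq0$. From $X\hk F=-\frac12(XF+FX)$ and
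$X\wedge F=\frac12(XF-FX)$ we obtain
\[
\nabla_X=\nabla^{-\mu}_X+(k+1)\,f\,\bigl((p-q)\,X\Pi+(p+q)\,\Pi X\bigr).
\]
For a constant $t\neq0$ let $h=1+(t-1)\,\Pi$. The $\nabla^{-\mu}$-derivative of $\Pi$
is $-2\mu\,[X,\Pi]$, and therefore
\[
h\circ\nabla^{-\mu}_X\circ h^{-1}
=\nabla^{-\mu}_X+2\mu\,\bigl((1-t^{-1})\,X\Pi+(1-t)\,\Pi X\bigr).
\]
The two connections agree for some $t$ if and only if
\[
\Bigl(1-\frac{(k+1)(p-q)}{2p}\Bigr)\Bigl(1-\frac{(k+1)(p+q)}{2p}\Bigr)=1 .
\]
This is precisely the relation $(k+1)\,q^2=(k-3)\,p^2$. So $\nabla$ is gauge
equivalent to $\nabla^{-\mu}$. It is flat if and only if $M$ has constant curvature
$4\mu^2$. This proves both directions.
\end{proof}

\section{The case $p^2=q^2$}\label{sec:6}\noindent
Minus the reversal is a Lie algebra automorphism that fixes $\Lambda^2$. It changes the
sign of exactly one of $X\hk F$ and $X\wedge F$, and it preserves flatness. It thus
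suffices to treat $p=-q$, where $\nabla_X=\nabla^g_X+q\,XF$. Parallel spinors are
twistor spinors in this case, and conformal geometry enters as in \cite{BFGK91}. Put
$\mathcal F:=\Lambda^1\oplus q\,\Lambda^k$, where both $\Lambda^1$ and $\Lambda^k$
consist of real forms on $\R^n$.

\begin{thm}\label{thm:tw}
Let $p=-q\neq0$. Then $(M,g,F)$ is a solution if and only if, in suitable coordinates
$x$ centered at any given point,
\[
g=e^{2u}|dx|^2,\qquad q\,e^{(1-k)u}F-\tfrac12\,du=C\,(1-xC)^{-1}
\]
for a constant $C\in\mathcal F$. The products are taken in the Clifford algebra of
$|dx|^2$. An element $C\in\mathcal F\setminus\Lambda^1$ occurs if and only if
$C(xC)^j\in\mathcal F$ for all $x\in\R^n$ and $j\ge1$.
\end{thm}
\begin{proof}
With $Z(X):=q\,F_X-q^2\,FXF$, flatness reads
\begin{equation}\label{eq:Z}
R(X,Y)=X\,Z(Y)-Y\,Z(X).
\end{equation}
Put $z=\sum e_iZ(e_i)$. The two Clifford contractions of \eqref{eq:Z} are
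\[
\sum_i e_iR(e_i,Y)=(2-n)\,Z(Y)+Yz,\qquad
\sum_{i,l}e_le_iR(e_i,e_l)=(2-2n)\,z .
\]
By the Bianchi identity the left sides are a vector and a scalar. So $Z$ takes values
in the vectors, and $Z=0$ if $R=0$. Now \eqref{eq:Z} shows that the Weyl tensor
vanishes. Since $n\ge4$, we have $g=e^{2u}|dx|^2$ locally.

For such a metric put $\Phi=q\,e^{(1-k)u}F-\frac12\,du$. In the frame
$e^{-u}\partial_i$,
\[
\nabla_X=\partial_X-\tfrac12\,X(u)+X\Phi .
\]
The middle term does not contribute to the curvature. The contraction argument above,
with $R=0$, shows that $\nabla$ is flat if and only if
$\partial_X\Phi=\Phi X\Phi$. The unique solution with $\Phi(0)=C$ is
$C(1-xC)^{-1}=\sum_{j\ge0}C(xC)^j$, and it must take values in $\mathcal F$.

Conversely, suppose that it does. The $1$-form $\Phi_1$ is closed, because
$(\Phi X\Phi Y)_0$ is symmetric in $X$ and $Y$. So $du=-2\Phi_1$ defines $u$, and
$\Phi_k$ defines $F$.
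\end{proof}

\begin{prop}\label{prop:tw}
Let $p=-q\neq0$ and $k\not\equiv1\bmod4$. The flux of a solution is parallel, and one
of the following holds:
\begin{enumerate}
\item The solution is locally of type $\mathrm{(A)}$.
\item $n=2k$ with $k$ even, and $F=f_1\vol_{N_1}+f_2\vol_{N_2}$ on a local product
$N_1^k\times N_2^k$.
\item $n=2k$, the metric is flat, and $FXF=0$ for all $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $Z(X)$ is a vector, comparing degrees gives $F_X=0$ and $FXF=L(X)\in\Lambda^1$,
with $L$ symmetric. We have $\sum e_iFe_i=\pm(n-2k)F$. So for $n\neq2k$ the square
$F^2$ is a scalar, and Lemma~\ref{lem:dec} gives (1).

Let $n=2k$. If $L=0$, then \eqref{eq:Z} gives (3). Otherwise choose the sign in
$S=\pm F^2$ so that $S$ is a non-negative operator on spinors. In an eigenbasis of $L$
we have $Se_iS=\ell_i^2e_i$. Taking determinants shows that $S$ is invertible and that
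all $|\ell_i|$ have the same value $\ell>0$. Then $\log(S/\ell)$ anticommutes with every
$e_i$, so $S=\ell\exp(t\,\vol)$. For odd $k$ the degree $n$ does not occur in $F^2$.
Hence $t=0$, and (1) holds. For even $k$ the number $t$ is real, and
Lemma~\ref{lem:dec} applies to the parallel $k$-form $F\exp(-t\,\vol/2)$. This gives (2).
\end{proof}

\begin{exa}
The restriction on $k$ is needed. Let $q$ be real and let $C$ be any non-zero real
$5$-form on $\R^8\subset\R^n$. Write $x=y+v$ with $y\in\R^8$ and $v\perp\R^8$, and put
$B=C(1-yC)^{-1}$. Then
\[
C\,(1-xC)^{-1}=(B-vB^2)\,(1-|v|^2B^2)^{-1}.
\]
This element is odd and fixed by reversal, so it lies in
$\Lambda^1\oplus\Lambda^5\oplus\Lambda^9$. The volume form of $\R^8$ anticommutes with
$B$, hence does not occur in $B^{2j}$. The part of degree $9$ therefore vanishes, and
$C$ defines a solution. Its flux is not parallel if $(CXC)_5\neq0$ for some $X$.
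\end{exa}

\section{Conclusions}\label{sec:7}\noindent
Table~\ref{tab} lists the solutions. For $p^2\neq q^2$, a non-parallel flux of degree
$k>3$ occurs only on spaces of constant positive curvature, only for
$n=2k+1=2^r-1$, and only for one value of $q^2/p^2$.

\begin{table}[ht]
\caption{Flat connections \eqref{eq:conn}; $k$ is taken odd if $n$ is odd.}\label{tab}
\begin{tabular}{|c|c|c|l|}
\hline
Type & $(n,k)$ & Parameters & Local geometry\\ \hline\hline
(A) & any & $p^2,q^2\in\R$ & product of two space forms\\ \hline
(B) & $l$ odd & $pq=0$ & products of space forms, groups or their duals\\ \hline
(C) & $k=3$ & $q=0$ & Cartan--Schouten spaces\\ \hline
(D) & $(5,3)$ & $q^2=4p^2$ & bundle over $S^2\times H^2$ or $\R^4$\\ \hline
(E) & $(2^r-1,\,2^{r-1}-1)$ & $(k+1)q^2=(k-3)p^2$ & round sphere\\ \hline
Thm.~\ref{thm:tw} & any & $p^2=q^2$ & conformally flat\\ \hline
\end{tabular}
\end{table}

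In every row the differential equations are integrated completely. In the last two
rows the solution depends on a constant algebraic datum, namely a perfect subspace or
an element $C$ as in Theorem~\ref{thm:tw}. We have characterized these data, but we
have not listed them up to rotation. Indefinite metrics and sums of fluxes of
different degrees are not covered by our results.

\begin{thebibliography}{99}
\bibitem{AF03} I.~Agricola, T.~Friedrich, \emph{Killing spinors in supergravity with
$4$-fluxes}, Class. Quant. Grav. \textbf{20} (2003), 4707--4717.
\bibitem{AF04} I.~Agricola, T.~Friedrich, \emph{On the holonomy of connections with
skew-symmetric torsion}, Math. Ann. \textbf{328} (2004), 711--748.
\bibitem{AF10} I.~Agricola, T.~Friedrich, \emph{A note on flat metric connections with
antisymmetric torsion}, Diff. Geom. Appl. \textbf{28} (2010), 480--487.
\bibitem{BFGK91} H.~Baum, T.~Friedrich, R.~Grunewald, I.~Kath, \emph{Twistors and
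Killing spinors on Riemannian manifolds}, Teubner, 1991.
\bibitem{BTL10} S.~Bravyi, B.~M.~Terhal, B.~Leemhuis, \emph{Majorana fermion codes},
New J. Phys. \textbf{12} (2010), 083039.
\bibitem{CS26} \'E.~Cartan, J.~A.~Schouten, \emph{On Riemannian geometries admitting an
absolute parallelism}, Proc. Akad. Wetensch. Amsterdam \textbf{29} (1926), 933--946.
\bibitem{FP03} J.~Figueroa-O'Farrill, G.~Papadopoulos, \emph{Maximally supersymmetric
solutions of ten- and eleven-dimensional supergravities}, JHEP \textbf{03} (2003), 048.
\bibitem{FP04} J.~Figueroa-O'Farrill, G.~Papadopoulos, \emph{Pl\"ucker-type relations
for orthogonal planes}, J. Geom. Phys. \textbf{49} (2004), 294--331.
\bibitem{FI02} T.~Friedrich, S.~Ivanov, \emph{Parallel spinors and connections with
skew-symmetric torsion in string theory}, Asian J. Math. \textbf{6} (2002), 303--336.
\bibitem{GGHPR03} J.~P.~Gauntlett, J.~B.~Gutowski, C.~M.~Hull, S.~Pakis, H.~S.~Reall,
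\emph{All supersymmetric solutions of minimal supergravity in five dimensions}, Class.
Quant. Grav. \textbf{20} (2003), 4587--4634.
\bibitem{Has17} M.~B.~Hastings, \emph{Small Majorana fermion codes}, Quantum Inf.
Comput. \textbf{17} (2017), 1191--1205.
\bibitem{KN63} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential geometry I},
Interscience, 1963.
\bibitem{KV85} O.~Kowalski, L.~Vanhecke, \emph{Classification of five-dimensional
naturally reductive spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985),
445--463.
\bibitem{Nag13} P.-A.~Nagy, \emph{Skew-symmetric prolongations of Lie algebras and
applications}, J. Lie Theory \textbf{23} (2013), 1--33.
\bibitem{Pap08} G.~Papadopoulos, \emph{On the structure of $k$-Lie algebras}, Class.
Quant. Grav. \textbf{25} (2008), 142002.
\bibitem{Puh08} C.~Puhle, \emph{The Killing spinor equation with higher order
potentials}, J. Geom. Phys. \textbf{58} (2008), 1355--1375.
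\bibitem{Wol72} J.~A.~Wolf, \emph{On the geometry and classification of absolute
parallelisms I, II}, J. Diff. Geom. \textbf{6} (1972), 317--342; \textbf{7} (1972),
19--44.
\end{thebibliography}
\end{document}
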